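\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nota}[1]{{\it\textcolor{blue}{#1}}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Etyp}{E_{\mathrm{typ}}}
\newcommand{\Opt}{\mathrm{Opt}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{One Random Letter Suffices for Short Synchronizing Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an arbitrary automaton with $n$ states over a fixed alphabet, and add one letter with uniformly random transitions. We show that, with high probability, the result has a synchronizing word of length $O(\sqrt n)$, provided that the original letters have $o(n)$ common fixed points. This proviso is necessary even for synchronizability. Chapuy and Perarnau obtained the bound $O(\sqrt n\log n)$ with two random letters, so both the conclusion and the hypothesis of their theorem are improved.

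The main tool is a compression theorem that holds for all sets of states at once. Unless some letter is already strongly contracting, every set of about $\sqrt n$ states loses $\Omega(\log n)$ elements under some word of length $O(\log n)$. It follows that a synchronizing word of length $O(\sqrt n)$ can be found in polynomial time.
\end{abstract}

\section{Introduction and main results}

An \nota{automaton} on the set of states $[n]$ is a finite family of maps $[n]\to[n]$, called \nota{letters}. A word acts by applying its letters from left to right. It \nota{synchronizes} a set of states if it maps that set to a single state, and it is a \nota{synchronizing word} if it synchronizes $[n]$. The \nota{reset threshold} $\rt(A)$ is the least length of a synchronizing word of $A$, with $\rt(A)=\infty$ if there is none. The \v{C}ern\'y conjecture~\cite{Cerny} predicts that a finite reset threshold never exceeds $(n-1)^2$.

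Random automata do much better. Suppose that there are two letters, independent and uniform. Berlinkov~\cite{Berlinkov} proved Cameron's conjecture~\cite{Cameron} that $\rt(A)<\infty$ with probability $1-o(1)$ (\nota{w.h.p.}), and Nicaud~\cite{Nicaud} showed that $\rt(A)=O(n\log^3n)$ w.h.p. Chapuy and Perarnau~\cite{CP} lowered this to $O(\sqrt n\log n)$. Martinsson~\cite{Martinsson} then obtained $O(\epsilon^{-1}\sqrt{n\log n})$ with probability $1-\epsilon$. Experiments point to the order $\sqrt n$, see~\cite{KKS} and the recent survey~\cite{Szykula}.

These results use the randomness of both letters. Here we ask how much of it is needed. Fix $d\ge1$, let $a_1,\dots,a_d:[n]\to[n]$ be \emph{arbitrary} maps, let $b:[n]\to[n]$ be uniformly random, and consider
\[
A=(a_1,\dots,a_d,b).
\]
Call a state \nota{idle} if every $a_i$ fixes it, and let \nota{$\alpha$} be the proportion of idle states. All constants and all $o(1)$ terms in this paper depend on $d$, but not on the maps $a_i$.

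\begin{theorem}[Main result]\label{thm:main}
There is a constant $C=C(d)$ such that, for all maps $a_1,\dots,a_d$,
\[
\Pr\big(\rt(A)>C\sqrt n\big)\le C\alpha+o(1)
\qquad\text{and}\qquad
\Pr\big(\rt(A)=\infty\big)\ge \alpha^2/6-o(1).
\]
In particular the following are equivalent: $\alpha\to0$; $A$ has a synchronizing word w.h.p.; $A$ has a synchronizing word of length at most $C\sqrt n$ w.h.p.
\end{theorem}

A uniform map has $o(n)$ fixed points w.h.p., so the theorem covers uniformly random automata and removes the logarithmic factors of~\cite{CP,Martinsson}. It also covers models that have been studied separately. When $a_1$ is an $n$-cycle, Aistleitner, D'Angeli, Gutierrez, Rodaro and Rosenmann~\cite{circular} proved that $\rt(A)<\infty$ w.h.p. For a random map together with two random permutations, Gerencs\'er and V\'arkonyi~\cite{GV} proved the bound $O(\sqrt n\log^{3/2}n)$. We get $O(\sqrt n)$ in the first model, and in the second when the map is independent of the permutations.

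The condition $\alpha\to0$ has a counterpart in group theory. Babai and Hayes~\cite{BH} showed that a permutation group and one random permutation w.h.p.\ generate the alternating or the symmetric group if and only if the group fixes $o(n)$ points. Cameron~\cite{Cameron} proposed random synchronization as an analogue of Dixon's theorem on two random permutations. Theorem~\ref{thm:main} is the corresponding analogue of the Babai--Hayes theorem, with a bound on the length.

\medskip
The proof depends on how contracting the fixed letters are. Let $Z,Z'$ be independent uniform states and put
\[
\nota{$q$}:=\max_{1\le i\le d}\Pr\big(a_i(Z)=a_i(Z')\big)\in[1/n,1].
\]
Permutations have $q=1/n$, and uniform maps have $q=O(1/n)$ w.h.p. Define also
\[
\nota{$\phi(k)$}:=\begin{cases}\log(en/k^2)&\text{if }k\le\sqrt n,\\ n/k^2&\text{if }k>\sqrt n,\end{cases}
\qquad\qquad
\nota{$s(k)$}:=\left\lceil\frac{\log n}{100\,\phi(k)}\right\rceil .
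\]

\begin{theorem}[Compression of all sets]\label{thm:compress}
Suppose that $q\le n^{-0.995}$. With probability $1-O(\alpha)-o(1)$, every set of $k$ states with $2\le k\le\sqrt n\log^2n$ is mapped to at most $k-s(k)$ states by some word of length $O(\log n)$. On the same event, every set of $k\le\sqrt n$ states is synchronized by a word of length $O(k\phi(k))$.
\end{theorem}

For larger $q$, the reset threshold is polynomially smaller than $\sqrt n$.

\begin{theorem}\label{thm:q}
With probability $1-O(\alpha)-o(1)$, we have $\rt(A)\le q^{-1/2}\log^{14}n$.
\end{theorem}

The words in Theorems~\ref{thm:main} and~\ref{thm:q} are built by greedy compression, as in~\cite{Eppstein}, and can be computed in polynomial time. We make no attempt to optimize the constants or the degree of this polynomial.

We do not prove a lower bound matching Theorem~\ref{thm:main}. The best published one for uniformly random automata has order $n^{1/3}$, see~\cite{CP,Martinsson}, and we do not improve it. However, the last assertion of Theorem~\ref{thm:compress} is sharp for a polynomial range of sizes.

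\begin{theorem}[Lower bound for sets]\label{thm:lower}
Suppose that the $a_i$ are permutations and that $2\le k\le n^{1/4}$. Then w.h.p.\ some set of $k$ states is not synchronized by any word of length at most $\frac{k\log n}{20\log(d+1)}$.
\end{theorem}

\section{Heuristics, main tools, and structure of the paper}

\subsection{Heuristics: the price of one merge}

Place a token on each state. A word of length $\sqrt n$, namely a power of $b$, leaves about $\sqrt n$ tokens. One can then merge tokens two at a time. This scheme appears in~\cite{Nicaud,GV,Martinsson}, and it loses a logarithmic factor because merging a \emph{prescribed} pair takes about $\log n$ letters.

If $k$ tokens are in random positions, a word of length $t$ produces roughly a Poisson number of merges, with mean $k^2t/n$. For $k>\sqrt n$, a merge should thus cost $n/k^2$ letters. For $k\le\sqrt n$, we can choose the best of exponentially many words, and the cost should be about $\log(en/k^2)$. This is the function $\phi$, and $\sum_k\phi(k)=O(\sqrt n)$.

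The difficulty is that the tokens are not in random positions, since they have been steered by words that depend on the automaton. We avoid it by proving the required rate for \emph{every} set of tokens. This is possible when merges are made in batches, using $O(\log n)$ letters for each batch.

\subsection{Tools: spreading and merging graphs}

To afford a union bound over all sets $S$ of size $k$, we need failure probabilities below $n^{-k}$. We obtain them in two stages.

First, we use random words to send $S$ to about $n^{0.95}/k$ essentially disjoint sets on which $b$ is still unrevealed. Applying $b$ turns these into independent uniform samples. The input for this stage concerns only one or two walks. It is proved by taking moments over several independent words, a technique used for random digraphs by Bordenave, Caputo and Salez~\cite{BCS}. As in~\cite{CP}, we reveal transitions along walks and count returns to the explored region.

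Second, we show that the rest of $b$ provides $n^{0.1}$ edge-disjoint graphs, each consisting of pairs merged by one short word. These graphs compress a uniform sample with overwhelming probability. Keeping some transitions unrevealed in order to land in a known set of mergeable pairs is an idea used by Martinsson~\cite{Martinsson} for a single pair. Here it is applied to whole sets, with the unrevealed transitions depending on the set.

\subsection{Structure of the paper}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:backbone} states the intermediate results, and Section~\ref{sec:main} deduces the upper bounds from them. The intermediate results are proved in Sections~\ref{sec:typ}--\ref{sec:pairs}, and the lower bounds in Section~\ref{sec:lower}.

\section{Notation}\label{sec:notation}

Logarithms are natural unless a base is shown, $n$ is large, and $\tO(\cdot)$ hides powers of $\log n$. The upper bounds are trivial when $\alpha$ is bounded away from zero, so until Section~\ref{sec:lower} we assume that
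\[
\alpha\le(4d+4)^{-2}.
\]
We set $\nota{$T$}:=\lceil C_0\log n\rceil$, where $C_0\ge200$ is a sufficiently large constant. We also set $\nota{$r$}:=\lceil\log^{12}n\rceil$ if $q\ge\log^{-10}n$, and $r:=\lceil\log^3n\rceil$ otherwise.

\subsection{Walks, pivots and orbits}

Let $a_0$ be the identity and let $\nota{$\Xi$}:=\{0,\dots,d\}$. The \nota{options} of a state $x$ form the set $\Opt(x):=\{a_i(x):i\in\Xi\}$. A \nota{step} with symbol $i\in\Xi$ leads from the \nota{position} $x$ to the position $b(a_i(x))$, and $a_i(x)$ is its \nota{pivot}. A \nota{string} $u\in\Xi^t$ defines a \nota{walk} of $t$ steps from any $x$, whose endpoint is written $x\cdot u$. It represents a word of length at most $2t$.

The \nota{orbit} of $x$ is $\{b^j(x):j\ge0\}$. A state is \nota{short} if its orbit has at most $r$ elements. A state $x$ is \nota{light} if $|a_i^{-1}(a_i(x))|\le n^{0.01}$ for all $i$, and \nota{heavy} otherwise. A walk is light if all its positions are.

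\subsection{Draws and collisions}

We often reveal $b$ one value at a time. A step is \nota{fresh} if the value of $b$ at its pivot has not been revealed yet. This value is then uniform and independent of the past, and we call it a \nota{draw}. When a walk starts at a uniformly random state, the start also counts as a draw.

The \nota{touched set} $U$ consists of the options of all positions seen so far, and possibly one further designated state. It contains all pivots used so far. A draw $z$ \nota{collides} if $\Opt(z)$ meets the set $U$ as it was just before the draw. Non-colliding draws have pairwise disjoint sets of options. Moreover,
\begin{equation}\label{eq:fresh}
\text{the step that follows a non-colliding draw is fresh,}
\end{equation}
provided that any steps made in between start from older positions.

At most $(d+1)n^{0.01}|U|$ light states have an option in $U$. If $q\le n^{-0.995}$, at most $dqn^{1.99}\le dn^{0.995}$ states are heavy. So when $|U|=\tO(1)$ and $q\le n^{-0.995}$, a draw satisfies, given the past,
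\begin{equation}\label{eq:draw}
\Pr(\text{it is light and collides})=\tO(n^{-0.99}),\qquad \Pr(\text{it is heavy})=O(n^{-0.005}).
\end{equation}

\section{Proof backbone}\label{sec:backbone}

\subsection{Typical properties}

\begin{definition}
The event \nota{$\Etyp$} is the conjunction of the following properties.
\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item Among any $t$ consecutive positions of any walk, at least $t/2-\log_2n$ are not idle. Every cycle of $b$ contains a non-idle state.
\item If $z$ lies on a cycle of $b$ of length at most $r$, then every $z'\in\Opt(z)\setminus\{z\}$ has an orbit of more than $3r$ elements.
\item Let $z\ne z'$, where $z'$ is not short and $z'=b^j(z)$ for some $j\le r$. Then, for each $i\in[d]$, the states $a_i(z)$ and $a_i(z')$ are not both short.
\end{enumerate}
A property holds \nota{typically} if the probability that it fails while $\Etyp$ holds is $o(1)$.
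\end{definition}

\begin{proposition}\label{prop:typ}
$\Pr(\Etyp)=1-O(\alpha)-o(1)$.
\end{proposition}

The next lemma provides the beginning of our words. Estimates of this kind are standard, see~\cite{Nicaud,Martinsson}.

\begin{lemma}\label{lem:power}
Let $g:[n]\to[n]$ have independent values with a common law $p$, and let $q_g=\sum_zp(z)^2$. There is an integer $H=O(q_g^{-1/2}\log n)$ such that $|g^H([n])|\le H\sqrt{\log n}$ w.h.p. Moreover, $|b^{\lceil\sqrt n\rceil}([n])|\le\sqrt n\log^2n$ w.h.p.
\end{lemma}

\subsection{Small $q$}

The walk of a string in $\Xi^{2T}$ is \nota{tame} if its last $T$ positions are light.

\begin{lemma}[Spreading]\label{lem:spread}
Suppose that $q\le n^{-0.995}$. Typically, $b$ has the following properties for all $x,x',e\in[n]$, where $\Pr_u$ refers to a uniform string $u\in\Xi^{2T}$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\Pr_u(\text{the walk from $x$ is not tame})\le1/10$.
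\item $\Pr_u(\text{the walk from $x$ is tame, and $x\cdot u$ is $e$ or a pivot of the walk from $x'$})\le n^{-0.98}$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $J:=\lceil n^{0.1}\rceil$. A \nota{merging system} for a restriction $b'$ of $b$ consists of strings $v_1,\dots,v_J\in\Xi^{2T}$ and pairwise edge-disjoint graphs $G_1,\dots,G_J$ on $[n]$, with two properties.
\begin{itemize}[itemsep=1pt]
\item Each $G_j$ has at least $nT/4$ edges and maximum degree at most $n^{0.02}$.
\item For each edge $xy$ of $G_j$, the $v_j$-walks from $x$ and $y$ have all their pivots in the domain of $b'$, and $x\cdot v_j=y\cdot v_j$.
\end{itemize}
\end{definition}

\begin{lemma}[Robust merging systems]\label{lem:system}
Suppose that $q\le n^{-0.995}$. Typically, for every $M\subseteq[n]$ with $|M|\le n^{0.95}$, the restriction of $b$ to $[n]\setminus M$ has a merging system.
\end{lemma}

\begin{lemma}[Uniform samples]\label{lem:sample}
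Fix a merging system. Suppose that either $k=k'=2$, or $n^{0.49}<k\le\sqrt n\log^2n$ and $k'\ge k/3$. Let $Z_1,\dots,Z_{k'}$ be independent uniform states. Then some $G_j$ induces at most $k'-s(k)$ connected components on $\{Z_1,\dots,Z_{k'}\}$, except with probability at most
\[
\rho_k:=\begin{cases}1-n^{-0.9}&\text{if }k=2,\\ \exp(-n^{0.06})&\text{otherwise.}\end{cases}
\]
\end{lemma}

\subsection{Large $q$}

\begin{lemma}[Pairs]\label{lem:pairs}
Suppose that $q>n^{-0.995}$. Typically, every pair of states is synchronized by a word of length $O(r)$.
\end{lemma}

\section{Proof of the upper bounds}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Let $\mathcal G$ be the event that the conclusions of Lemmas~\ref{lem:spread} and~\ref{lem:system} hold. It has probability $1-O(\alpha)-o(1)$. For $k\le n^{0.49}$ we have $s(k)=1$, and it is enough to merge one pair. So we assume that $k=2$ or $n^{0.49}<k\le\sqrt n\log^2n$, and write $s=s(k)$.

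Fix a set $S$ of size $k$. Call it \emph{stuck} if no word of length at most $8T+1$ maps it to at most $k-s$ states. Let $N:=\lfloor n^{0.95}/k\rfloor$, and let $u_1,\dots,u_N$ be independent uniform strings in $\Xi^{2T}$, independent of $b$. Reveal the $u_i$-walks from all states of $S$, for all $i$, and let $P$ be the set of their pivots.

Say that $x\in S$ is \emph{free at $i$} if $x\cdot u_i$ lies neither in $P$ nor in $S\cdot u_{i'}$ for any $i'\ne i$. Call the index $i$ \emph{good} if more than $k/2$ states are free at $i$ and $|S\cdot u_i|>k-s$. Let $\mathcal F$ be the event that at least $N/2$ indices are good. It is determined by the strings and the revealed values.

\smallskip
\emph{Step 1: many indices are good.} Fix $b\in\mathcal G$ for which $S$ is stuck. The condition $|S\cdot u_i|>k-s$ is then automatic. Given the strings other than $u_i$, their walks have at most $(2T+1)n^{0.95}$ pivots and endpoints. By Lemma~\ref{lem:spread} and a union bound, a given $x$ fails to be free at $i$ with probability at most
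\[
\tfrac1{10}+\big((2T+1)n^{0.95}+k\big)n^{-0.98}\le\tfrac19 .
\]
By Markov's inequality an index is bad with probability at most $2/9$. A second application shows that $\mathcal F$ fails with probability at most $4/9$. Hence
\begin{equation}\label{eq:half}
\Pr(\mathcal G,\ S\text{ is stuck})\le2\,\Pr(\mathcal G,\ S\text{ is stuck},\ \mathcal F).
\end{equation}

\emph{Step 2: good indices give independent samples.} Condition instead on the strings and the revealed values, and suppose that $\mathcal F$ holds. For a good index $i$, let $M_i$ be the set of endpoints $x\cdot u_i$ of the states that are free at $i$. Then $|M_i|=2$ if $k=2$, and $|M_i|>k/2-s\ge k/3$ otherwise. The sets $M_i$ are disjoint from each other and from $P$, and their union $M$ has at most $n^{0.95}$ elements.

Now reveal $b$ on all of $[n]\setminus M$. If this restriction has no merging system, then $\mathcal G$ fails. Otherwise choose one as a function of what has been revealed. The values of $b$ on $M$ are still independent and uniform, so Lemma~\ref{lem:sample} applies independently to the values on each $M_i$. If its conclusion holds for some $i$, then some $v_j$ maps $b(M_i)$ to at most $|M_i|-s$ states. The word made of $u_i$, then $b$, then $v_j$ has length at most $8T+1$, and it maps $S$ to at most $k-s$ states. With~\eqref{eq:half}, this gives
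\[
\Pr(\mathcal G,\ S\text{ is stuck})\le2\rho_k^{N/2}.
\]
The right side is at most $2\exp(-n^{0.05}/5)$ for $k=2$, and at most $2\exp(-n^{1.01}/(4k))$ in the other range. As $k^2\le n\log^4n$, both are $o(n^{-k-1})$. A union bound over $k$ and $S$ proves the first assertion.

\smallskip
\emph{Step 3: iteration.} The function $\phi$ is decreasing. A round that takes $k$ states to $k^-\le k-s(k)$ states uses $O(\log n)=O(s(k)\phi(k))$ letters, and this is $O(\sum_{k^-<i\le k}\phi(i))$. So every set of $k\le\sqrt n\log^2n$ states is synchronized by a word of length
\begin{equation}\label{eq:sum}
O\Big(\sum_{i\le k}\phi(i)\Big).
\end{equation}
For $k\le\sqrt n$ the sum is $k\log(en)-2\log k!\le k\phi(k)+2k\le3k\phi(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $a$ be a letter attaining the maximum in the definition of $q$, and apply Lemma~\ref{lem:power} to $g=a\circ b$, for which $q_g=q$. W.h.p., a word of length $O(q^{-1/2}\log n)$ leaves $O(q^{-1/2}\log^{3/2}n)$ states. By Theorem~\ref{thm:compress} or Lemma~\ref{lem:pairs}, according to the value of $q$, these can be merged one pair at a time with $O(\log^{12}n)$ letters for each merge.
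\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $q>n^{-0.995}$, use Theorem~\ref{thm:q}. Otherwise apply $b^{\lceil\sqrt n\rceil}$, which leaves at most $\sqrt n\log^2n$ states by Lemma~\ref{lem:power}. Then use~\eqref{eq:sum}, noting that
\[
\sum_{i\ge1}\phi(i)\le3\sqrt n+\sum_{i>\sqrt n}\frac{n}{i^2}=O(\sqrt n).\qedhere
\]
\end{proof}

These constructions take polynomial time. A round of Theorem~\ref{thm:compress} is an exhaustive search among $n^{O(1)}$ words, and a shortest word merging a given pair is found by breadth-first search on pairs.

\section{Proof of Proposition~\ref{prop:typ} and Lemma~\ref{lem:power}}\label{sec:typ}

\begin{proof}[Proof of Proposition~\ref{prop:typ}]
(T1) Steps that lead to distinct positions have distinct pivots. Hence the expected number of closed walks with $j$ steps and $j$ distinct positions, at least half of them idle, is at most $(d+1)^j2^j\alpha^{\lceil j/2\rceil}$. Since $\alpha\le(4d+4)^{-2}$, the sum over $j\ge1$ is $O(\alpha)$.

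Similarly, the expected number of walks consisting of $j$ distinct positions, at least half of them idle, is at most $n(2d+2)^j\alpha^{j/2}\le n2^{-j}$. The sum over $j\ge2\log_2n$ is $O(1/n)$.

Suppose that neither kind of walk exists. Erasing loops one at a time splits the positions of any walk into simple closed walks and one self-avoiding walk. This gives (T1).

\smallskip
(T2) Fix $z$ and $z'\in\Opt(z)\setminus\{z\}$. Follow $b$ from $z$ for at most $r$ steps, then from $z'$ for at most $3r$ steps. A violation needs one draw equal to $z$. It also needs another draw that equals $z'$ or a state already seen. This has probability $\tO(n^{-2})$, and there are at most $dn$ pairs $(z,z')$.

\smallskip
(T3) In the same way, a given state is short with probability $\tO(n^{-1})$, and two given distinct states are both short with probability $\tO(n^{-2})$. At most $d\sqrt n$ states have more than $\sqrt n$ preimages under some $a_i$, and w.h.p.\ none of them is short. We may therefore ignore the triples $(i,z,z')$ for which $a_i(z)$ is such a state. At most $dn^{3/2}$ of the remaining triples have $a_i(z)=a_i(z')$.

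In a violation of (T3), no state on the $b$-path from $z$ to $z'$ is short, while every state in the orbits of $a_i(z)$ and $a_i(z')$ is short. So the path and the orbits use disjoint sets of transitions. Summing over the possible paths and orbits bounds the probability of the violation by $(r/n)\,\Pr(a_i(z),a_i(z')\text{ are short})$. The total is
\[
\tO(n^{-1})\big(n^{3/2}\cdot n^{-1}+n^2\cdot n^{-2}\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Let $X$ count the equal pairs among $t=\lceil20q_g^{-1/2}\rceil$ independent samples from $p$. Then $\E X=\binom t2q_g$ and $\mathrm{Var}\,X\le\E X+t^3q_g^{3/2}$, so $\Pr(X=0)\le1/4$ by Chebyshev's inequality. Put $H:=t\lceil2\log n\rceil$. The probability that $H$ samples are distinct is at most $4^{-2\log n}=o(1/n)$. So w.h.p.\ every orbit of $g$ has at most $H$ elements, and $g^H([n])$ is the set of cyclic points.

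A state $x$ lies on a cycle of length at most $H$ with probability at most $Hp(x)$. By Markov's inequality there are w.h.p.\ at most $H\sqrt{\log n}$ cyclic points.

For $g=b$ we have $H=O(\sqrt n\log n)$. Reveal the orbits of $1,2,\dots$ until their union $F$ has at least $2\sqrt n\log n$ elements. W.h.p.\ $|F|=O(\sqrt n\log n)$. Given $F$, the probability that iterating $b$ from $x\notin F$ produces $\lceil\sqrt n\rceil$ draws outside $F$ is at most $n^{-2}$. If this does not happen, then $b^{\lceil\sqrt n\rceil}(x)$ is in $F$ or is cyclic. The second assertion follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:spread}}\label{sec:spread}

Fix $x,x',e$, and set $m:=500$ and $h:=201m$. Take $m$ independent uniform strings in $\Xi^{2T}$, and explore $b$ in $m$ \emph{rounds}. In round $i$, a \emph{first token} starts at $x$ and a \emph{second token} at $x'$. They read the $i$-th string and move alternately, the first token first. Initially $U=\{e\}\cup\Opt(x)\cup\Opt(x')$.

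Between two steps of one token, the other makes one step from an older position. So~\eqref{eq:fresh} applies to both tokens. Call a draw a \nota{hit} if it is heavy or collides. There are $O(\log n)$ draws, so~\eqref{eq:draw} gives
\begin{equation}\label{eq:hits}
\Pr(\text{more than $h$ hits})\le n^{-m}.
\end{equation}
Let $\mathcal S$ be the event that, in one of the two halves of some round, none of the $T$ steps of the first token is fresh. We first show that $\mathcal S$ is very unlikely. Call a position already seen \nota{saturated} if it is not idle and $b$ has been revealed at all its options. The set of saturated positions can only grow.

\begin{claim}\label{claim:sat}
If there are at most $h$ hits, then there are at most $K:=(d+2)(h+2)+2m+h$ saturated positions.
\end{claim}

\begin{proof}
Call $x$, $x'$ and the colliding draws \emph{special}. There are at most $h+2$ special positions. The other positions have pairwise disjoint sets of options, so at most $(d+1)(h+2)$ of them share an option with a special one.

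Let $z$ be any remaining saturated position. It has at least two options, and $b$ was revealed at them by steps from $z$ itself. Since $z$ was drawn only once, one of these fresh steps comes right after a non-fresh step of the same token. By~\eqref{eq:fresh}, a token passes from a fresh step to a non-fresh one only at a hit. So the $2m$ walks pass from a non-fresh step to a fresh one at most $2m+h$ times in total.
\end{proof}

\begin{claim}\label{claim:stay}
If $C_0$ is large enough, then $\Pr(\Etyp,\ \mathcal S,\ \text{at most $h$ hits})\le n^{-m}$.
\end{claim}

\begin{proof}
Fix $b\in\Etyp$, so that only the strings are random. By (T1) and (T2), every state has a walk to a state that is not short. By (T1) again, more than $K$ non-idle positions can thus be reached from every state.

Consider one half of one round. Group the steps that the first token takes from non-idle positions into consecutive blocks of $K+1$. By (T1) there are at least $B:=\lfloor(T/2-\log_2n)/(K+1)\rfloor$ complete blocks. Call a block \emph{successful} if the first token makes a fresh step in it, or the saturated set grows during it, or that set has more than $K$ elements when it begins.

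Condition on the past at the start of a block, and suppose that at most $K$ positions are saturated. Take a shortest walk from the current position to a non-idle position $z$ that is not saturated. It visits at most $K$ non-idle positions before $z$. Symbols read at idle positions do not matter, so the token follows this walk with probability at least $(d+1)^{-K}$. When it is about to leave $z$, either $z$ has become saturated, or the step is fresh with probability at least $1/(d+1)$. Each block is therefore successful with conditional probability at least $(d+1)^{-K-1}$.

If the first token has no fresh step in this half and there are at most $h$ hits, then at most $K$ blocks are successful, by Claim~\ref{claim:sat}. This has probability at most $\Pr(\mathrm{Bin}(B,(d+1)^{-K-1})\le K)$, which is at most $n^{-m-1}$ for large $C_0$. Now sum over the $2m$ halves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
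Let $Y_a$ and $Y_b$ be the probabilities in (a) and (b), viewed as functions of the map $b$. Their $m$-th moments are the probabilities that the corresponding event occurs in all $m$ rounds. Suppose that $\mathcal S$ fails, and consider one round.

The first token has a fresh step in the first half. If it has no hit in this round, then by~\eqref{eq:fresh} all its later positions are light draws, and its walk is tame. So the event in (a) requires a hit in this round.

The first token also has a fresh step in the second half. Suppose that none of its draws in that half collides. Then its endpoint is a non-colliding draw. When that draw is made, $U$ contains $e$ and all options of the positions from which the second token steps in this round. So the event in (b) fails. That event therefore requires a colliding draw in the second half, and this draw is light because the walk is tame.

By~\eqref{eq:draw}, \eqref{eq:hits} and Claim~\ref{claim:stay}, we conclude that
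\[
\E\big[Y_a^m\mathbf 1_{\Etyp}\big]=\tO(n^{-0.005m}),\qquad
\E\big[Y_b^m\mathbf 1_{\Etyp}\big]=\tO(n^{-0.99m}).
\]
By Markov's inequality, $\Pr(\Etyp,\,Y_a>1/10)=\tO(n^{-2.5})$ and $\Pr(\Etyp,\,Y_b>n^{-0.98})=\tO(n^{-5})$. Take a union bound over $x$ for (a), and over $(x,x',e)$ for (b).
\end{proof}

\section{Proof of Lemmas~\ref{lem:system} and~\ref{lem:sample}}\label{sec:system}

\subsection{Construction of the graphs}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
Choose $v_1,\dots,v_J$ independently and uniformly in $\Xi^{2T}$. The lemma only asserts their existence, so we may use this extra randomness.

Let $(x_t)$ and $(y_t)$ be the $v_j$-walks from $x$ and $y$. Call the ordered pair $(x,y)$ \nota{$j$-simple} if there is $t$ with $T<t<2T$ such that $x_t=y_t$ and the positions
\[
x_0,\dots,x_{2T},\ y_0,\dots,y_{t-1}
\]
are light and have pairwise disjoint sets of options. We call this list, together with $t$, the \emph{configuration} of the pair. Being $j$-simple is a symmetric relation. It implies that both walks are light and have the same last pivot.

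We use the following consequence of~\eqref{eq:fresh} and~\eqref{eq:draw}. Explore $O(1)$ walks with independent uniform starts, one after the other. If one of them is light and uses a pivot that was touched before it began, then it has a light colliding draw. Hence
\begin{equation}\label{eq:share}
\Pr(\text{a given walk is light and uses a pivot touched before it began}\mid\text{the past})=\tO(n^{-0.99}).
\end{equation}

\emph{Many simple pairs.} Fix $v_j$, and let $X_j$ be the number of $j$-simple pairs. For each $t$ there are $(1-o(1))n^{2T+1+t}$ possible configurations, by~\eqref{eq:draw}. Each prescribes $b$ at $2T+t$ distinct pivots. So $\E X_j=(1-o(1))nT$.

In $\E X_j^2$, pairs of configurations with no common pivot contribute at most $(\E X_j)^2$. The other pairs give four light walks that can be ordered so that each of the last three shares a pivot with an earlier one. By~\eqref{eq:share} they contribute $n^4\,\tO(n^{-2.97})$. Chebyshev's inequality gives $\Pr(X_j<0.9nT)=\tO(n^{-0.97})$. So w.h.p.\ $X_j\ge0.9nT$ for all $j$.

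\smallskip
\emph{Small loads.} Let $L_{j,e}$ be the number of states whose $v_j$-walk is light and has $e$ as a pivot. Apply~\eqref{eq:share} to $500$ walks, with $e$ as the designated state. This gives $\E(L_{j,e}/n)^{500}=\tO(n^{-495})$, so $\Pr(L_{j,e}>n^{0.02})=\tO(n^{-5})$. Thus w.h.p.\ all the $L_{j,e}$ are at most $n^{0.02}$.

\smallskip
\emph{Small overlaps.} Let $i\ne j$. Condition on $v_j$ and on the presence of a given $j$-simple configuration for $(x,y)$, and regard its positions as seen. On $\Etyp$, at least $T/2-\log_2n$ of the positions $x_0,\dots,x_{T-1}$ are not idle, so we need only consider configurations with this property. Explore the $v_i$-walk from $x$, and then the one from $y$.

Each of $x_0,\dots,x_{T-1}$ has exactly one option at which $b$ is known. So the new walk from $x$ takes a fresh step from one of these positions, except with probability at most
\[
\big(d/(d+1)\big)^{T/2-\log_2n}\le1/n .
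\]
Suppose that it does, and that no draw of the two new walks collides. Then the last pivot of the new walk from $x$ is an option of one of its own draws. The new walk from $y$ stays on $y_0,\dots,y_{t-1},x_t,\dots,x_{2T}$ until its first fresh step, and afterwards visits only its own draws. The two last pivots differ, so $(x,y)$ is not $i$-simple.

The walks of an $i$-simple pair are light. By~\eqref{eq:draw}, the conditional probability that $(x,y)$ is $i$-simple is therefore $\tO(n^{-0.99})$. The expected number of pairs that are simple for two indices, counted on $\Etyp$, is at most $J^2nT\,\tO(n^{-0.99})=\tO(n^{0.21})$. Typically there are at most $n$ such pairs.

\smallskip
\emph{Conclusion.} Given $M$, let the edges of $G_j$ be the $j$-simple pairs that are simple for no other index and whose two walks have no pivot in $M$. These graphs are edge-disjoint. Adjacent states share their last pivot, so degrees are at most $n^{0.02}$. At most $|M|n^{0.02}$ states have a light $v_j$-walk with a pivot in $M$, so the last condition removes at most $|M|n^{0.04}\le n^{0.99}$ edges. At least $0.45nT-n-n^{0.99}\ge nT/4$ edges remain.
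\end{proof}

\subsection{Uniform samples}

We use an inequality of Mallows~\cite{Mallows}: if $(N_1,\dots,N_J)$ are counts of distinct outcomes in a multinomial experiment, then $\Pr(N_j\le t_j\text{ for all }j)\le\prod_j\Pr(N_j\le t_j)$ for all $t_1,\dots,t_J$.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
If $k=2$, then $Z_1Z_2$ is an edge of some $G_j$ with probability at least $JT/(2n)\ge n^{-0.9}$. Assume now that $k>n^{0.49}$, and put $s=s(k)$ and $l=\lfloor k/6\rfloor$.

Reveal $Z_1,\dots,Z_l$ in turn, and build disjoint sets $R_1,\dots,R_J$ as follows. When $Z_i$ is revealed, every $G_j$-neighbour of $Z_i$ that has not been assigned yet is put in $R_j$. This is unambiguous because the graphs are edge-disjoint. At most $lJn^{0.02}$ states are ever assigned. So at each stage $R_j$ gains at most $n^{0.02}$ states, and in conditional expectation it gains at least
\[
\frac1n\Big(\frac{nT}2-lJn^{0.04}\Big)\ge\frac T3 .
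\]
By the Azuma--Hoeffding inequality, all the $R_j$ end up with at least $lT/4$ elements, except with probability at most $J\exp(-n^{0.4})$. Condition on such an outcome.

Let $N_j$ count the points $Z_{l+1},\dots,Z_{2l}$ that fall in $R_j$. Each of them is $G_j$-adjacent to one of the first $l$ points, so the conclusion holds as soon as some $N_j\ge s$. The variable $N_j$ is binomial, with mean
\[
\lambda\ge\frac{l^2T}{4n}\ge\frac{k^2\log n}{n}.
\]
If $k>\sqrt n$, then $s\le\lambda/2$, and $\Pr(N_j\ge s)\ge1/2$.

If $k\le\sqrt n$, then $s\le(\log n)/50$. Form $s$ disjoint groups of $\lfloor l/s\rfloor$ points among $Z_{l+1},\dots,Z_{2l}$. Each group meets $R_j$ with probability at least $\frac12\min(1,\lambda/(2s))\ge k^2/(2n)\ge e^{-\phi(k)}$. As $\phi(k)\le1+0.02\log n$, we obtain
\[
\Pr(N_j\ge s)\ge e^{-s\phi(k)}\ge n^{-0.01}e^{-\phi(k)}\ge n^{-0.03}/e .
\]
In both cases, Mallows' inequality shows that all the $N_j$ are less than $s$ with probability at most $\exp(-n^{0.07}/e)$. The two error terms add up to less than $\exp(-n^{0.06})$.
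\end{proof}

\section{Proof of Lemma~\ref{lem:pairs}}\label{sec:pairs}

Let $a$ be a letter attaining the maximum in the definition of $q$. We first reduce to two kinds of pairs. We then show that each such pair has so many random images that $a$ merges one of them.

\subsection{Leaving the short orbits}

Assume $\Etyp$, and place tokens on two states. Suppose that one of them is short. By (T1), a power of $b$ takes it to a non-idle state on its cycle. By (T2), one more letter takes it to a state $x$ whose orbit has more than $3r$ elements.

Suppose that the other token is now on a short state $y$. Let $z$ be a non-idle state on the cycle reached from $y$, say with $a_i(z)\ne z$. There are times $t<t'\le2r$ with $t'-t\le r$ and $b^t(y)=b^{t'}(y)=z$. The states $b^t(x)$ and $b^{t'}(x)$ are distinct and not short, so by (T3) the letter $a_i$ sends one of them to a state that is not short. By (T2), $a_i(z)$ is not short either. Thus $O(r)$ letters suffice to reach a pair $(x,y)$ in which neither state is short.

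Put $\ell:=\lfloor r/3\rfloor$. Suppose that $b^i(x)=b^j(y)$ for some $i,j\le\ell$. If $i=j$, the pair is merged. Otherwise $b^{\max(i,j)}$ takes it to a pair $\{z,b^\delta(z)\}$ with $1\le\delta\le\ell$, where the orbit of $z$ has more than $2\ell$ elements. It remains to treat two kinds of pairs:
\begin{enumerate}[label=(\Roman*),itemsep=1pt]
\item pairs $(x,y)$ for which the $2\ell+2$ states $b^i(x),b^i(y)$ with $0\le i\le\ell$ are distinct;
\item pairs $(z,b^\delta(z))$ with $1\le\delta\le\ell$, for which $z,b(z),\dots,b^{2\ell}(z)$ are distinct.
\end{enumerate}

\subsection{Producing random pairs}

Fix $(x,y)$ or $(z,\delta)$. We no longer assume $\Etyp$. We show that, with probability $1-o(n^{-2})$, either the pair is not of the stated kind or a word of length $O(r)$ merges it. A union bound then proves the lemma.

Take the draws from a sequence $Z_1,Z_2,\dots$ of independent uniform states. The first $2\ell$ draws reveal the paths in (I) or (II). They contain at least $\ell/2$ disjoint \emph{initial pairs}, at predetermined indices, each of which is the image of our pair under some $b^i$ with $1\le i\le\ell$. In case (II), use those $i$ for which $\lfloor(i-1)/\delta\rfloor$ is even.

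If $q\ge\log^{-10}n$, then $r\ge\log^{12}n$. The letter $a$ merges an initial pair except with probability $(1-q)^{\ell/2}=e^{-\Omega(\log^2n)}$, and we are done.

So assume that $n^{-0.995}<q<\log^{-10}n$, in which case $r=\lceil\log^3n\rceil$. Let $\beta:=1/(2d)$. Since $\alpha\le1/2$, some letter $c$ among the $a_i$ moves at least $\beta n$ states. Set
\[
\theta:=\beta^2/100,\qquad Q:=\left\lfloor\frac{\theta}{2(d+1)^2q}\right\rfloor=\Omega(\log^{10}n).
\]

\emph{Collisions are rare.} Let $p_i$ be the law of $a_i(Z_1)$, for $i\in\Xi$. A draw collides with conditional probability at most $\sum_ip_i(U)$. Each $p_i$ has squared $\ell^2$-norm at most $q$. So $\sum_ip_i(\Opt(Z_j))$ is at most $(d+1)^2\sqrt q$, and its mean is at most $(d+1)^2q$ by the Cauchy--Schwarz inequality. By Chernoff's bound, $\sum_ip_i(U)$ stays below $\theta$ during the first $Q$ draws, except with probability $e^{-\Omega(q^{-1/2})}$. If it exceeds $\theta$ in that period, we stop and declare failure.

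\smallskip
\emph{A first population.} A \nota{population} is a family of images of our pair under words, such that all its states are distinct, lie in $U$, and have unrevealed $b$-values.

Except with probability $e^{-\Omega(\ell)}$, at least $\beta^2\ell/3$ initial pairs have both members moved by $c$, and at most $3\theta\ell$ of the first $2\ell$ draws collide. Among these pairs, discard those containing a colliding draw, and those containing a non-colliding draw that $c$ maps to a colliding one. Non-colliding draws have disjoint options, so at most $6\theta\ell$ pairs are discarded. The images under $c$ of the remaining pairs form a population of size at least $\beta^2\ell/4$.

\smallskip
\emph{Growth.} To form the next population, reveal $b$ on each pair of the current one. If neither of the two draws collides, keep the pair of draws. If in addition $c$ moves both, keep also its image under $c$. The pairs kept form a population.

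Each pair has at most two offspring, and its conditional expected number of offspring is at least $1+\beta^2-4\theta$. By the Azuma--Hoeffding inequality the size is multiplied by at least $1+\beta^2/2$, except with probability $e^{-\Omega(\ell)}$. Repeat this as long as the total number of draws would not exceed $Q$. As the growth is geometric, the number of draws made is always at most a constant times the current size. So after $O(\log n)$ generations, each adding at most two letters, we have a population of size $\Theta(Q)$.

\smallskip
\emph{Merging.} Take the pairs of this population in turn. Apply $b$ to each up to $r$ times, abandoning the pair if a draw lands in $U$. All these steps are fresh. Throughout, $|U|=O(Qr)=\tO(n^{0.995})$, so a pair is abandoned with conditional probability $o(1)$. Except with probability $e^{-\Omega(Q)}$, we therefore make $\Omega(Qr)=\Omega(r/q)$ pairs of draws.

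Each pair of draws is merged by $a$ with conditional probability $q$. The probability that $\Omega(r/q)$ of them are made and none is merged is $e^{-\Omega(r)}$. All words used have length $O(r)$, and the failure probabilities add up to $e^{-\Omega(\log^3n)}$. This proves Lemma~\ref{lem:pairs}.\qed

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Two idle states that are both fixed by $b$ can never be merged. The number of idle states fixed by $b$ has law $\mathrm{Bin}(\alpha n,1/n)$. It equals $2$ with probability at least $\binom{\alpha n}2n^{-2}(1-1/n)^n\ge\alpha^2/6-o(1)$.
\end{proof}

The last proof adapts the first moment argument that gives the lower bound in~\cite{CP}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L:=\lfloor k\log n/(20\log(d+1))\rfloor$. A shorter word can be extended, so it is enough to consider words $w$ of length $L$. Fix such a word. Choose $k$ independent uniform states, which are distinct w.h.p., and follow $w$ from each of them in turn.

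For the $j$-th token, let $R$ be the set of states visited by earlier tokens, together with the states at which this token has already read $b$. Then $|R|\le k(L+1)$. Until the token first visits $R$, all its $b$-transitions are fresh. Its current state is then the image of its latest draw under a fixed permutation, and $R$ has not changed since that draw was made. So the token visits $R$ with conditional probability at most $k(L+1)^2/n\le n^{-1/5}$.

If $w$ synchronizes the $k$ states, every token after the first visits $R$. This has probability at most $n^{-(k-1)/5}\le n^{-k/10}$. There are $(d+1)^L\le n^{k/20}$ words, and a union bound completes the proof.
\end{proof}

\end{document}
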